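\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\ZC}{Z(\mathcal C)}
\newcommand{\SSS}{\mathsf{SSS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}

\title{Sector Theory of Levin-Wen Models\\
A Short Proof of the Equivalence with the Drinfeld Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

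\begin{abstract}
Bols and Kj\ae r proved that, under bounded spread Haag duality, the finite
superselection sectors of the Levin-Wen model over a unitary fusion category
$\cC$ satisfy
\[ \SSS_f\simeq\ZC \]
as braided $\mathrm C^*$-tensor categories. We give a short proof which does
not presuppose their classification of irreducible sectors. Replacing the
exterior of a box by a single vertex gives a functor from $\ZC$ to
representations of the observable algebra. One orthogonality relation shows
that this functor is fully faithful and accounts for all sectors. One exchange
relation between string operators shows that it preserves fusion and braiding.
The proof also shows that every sector, finite or not, is a direct sum of
irreducible ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two gapped ground states of a planar spin system can lie in the same phase only
if they carry the same anyons. \emph{Sector theory} makes this principle
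precise. Given a suitable form of Haag duality, the representations that look
like the ground state outside every cone form a braided $\mathrm C^*$-tensor
category $\SSS$, which does not change within a phase \cite{Naaijkens,Ogata}.
It then remains to compute this category in models.

For the Levin-Wen model over a unitary fusion category $\cC$ \cite{LW}, the
expected answer is the Drinfeld center $\ZC$. Bols and Kj\ae r confirmed this in
two papers. In \cite{BK1} they matched the irreducible sectors with the simple
objects of $\ZC$. In \cite{BK2} they used that classification to determine the
full subcategory $\SSS_f$ of sectors with finite dimensional endomorphism
spaces.

\begin{theorem}[Bols--Kj\ae r]\label{thm:main}
Suppose that the Levin-Wen ground state satisfies bounded spread Haag duality
(Assumption~\ref{ass:haag}). Then $\ZC$ and $\SSS_f$ are unitarily equivalent
as braided monoidal categories.
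\end{theorem}

Their proof builds, for each simple object, an endomorphism of the observable
algebra out of local unitary gates. Fusion intertwiners and charge transporters
arise as limits of such circuits. These limits are controlled by a calculus of
anchors and Drinfeld insertions on multiply punctured disks, and the equivalence
is finally reconstructed from $F$- and $R$-symbols.

Here we prove Theorem~\ref{thm:main} without using any result of \cite{BK1} or
\cite{BK2}. The main change is that every object $X$ of $\ZC$, simple or not,
gets its own Hilbert space $\cH^X$. To construct it, we replace the exterior of
a large box by one vertex with an extra strand labelled $X$. This is visibly
functorial in $X$, and Schur orthogonality on a ring of vertices classifies the
resulting representations. A string operator
$S_X:\cH^Y\to\cH^{Y\otimes X}$ is obtained by absorbing a lattice path into the
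exterior vertex and applying the half-braiding of $X$. Strings in disjoint cones
commute up to a single crossing. It follows formally that
$S_{X\otimes Y}^*S_YS_X$ is a braided unitary tensorator. The only skein space
we have to compute is that of an annulus, and no $F$- or $R$-symbols occur.

Beyond the facts needed to define the model and $\SSS$, we use four standard
rules of the graphical calculus, listed in Section~\ref{sec:rules}, and basic
von Neumann algebra theory. Along the way we find that \emph{every} anyon
representation is a direct sum of irreducible ones
(Proposition~\ref{prop:complete}). This confirms an expectation stated in
\cite[Section~2.2]{BK2}.

Several of the ideas come from earlier work. Lemma~\ref{lem:annulus} is a
lattice form of the decomposition of Ocneanu's tube algebra
\cite{Izumi,Mueger}; compare \cite{Kirillov,BK1}. Classifying sectors by finding
locally excited vectors and examining them on annuli is the strategy of
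\cite{BV,BK1}. Our inductive limits resemble those of finitely correlated states
\cite{FNW} and the sectors of the braided spin systems of \cite{JNP}. The
strings are a version of those of Levin and Wen \cite{LW}, and extra strands
carrying charge appear in \cite{HGW}. Recovering fusion and braiding from
operators that change the sector is the idea behind Gui's categorical extensions
of conformal nets \cite{Gui}, and Lemma~\ref{lem:shift} follows his argument.
Faurot, Li, Penneys and Sherman \cite{FLPS} adapted Gui's approach to cones and
applied it to the systems of \cite{JNP}. In another direction, Kato and Ogata
\cite{KO} describe irreducible sectors and fusion spaces under the axioms of the
entanglement bootstrap.

Section~\ref{sec:model} fixes the setting, and Section~\ref{sec:skein} contains
the finite dimensional computation. The representations are constructed and
classified in Section~\ref{sec:sectors}, and the string operators are
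constructed in Section~\ref{sec:strings}. Sections~\ref{sec:fusion}
and~\ref{sec:braiding} treat fusion and braiding. Section~\ref{sec:proof}
concludes the proof.

\setcounter{tocdepth}{2}
\tableofcontents

\section{The Levin-Wen model and its superselection sectors}\label{sec:model}

We follow the conventions of \cite{BK2}.

\subsection{The model}

Let $\cC$ be a unitary fusion category, taken to be strict, with its canonical
spherical trace $\tr$. We write $xy$ for $x\otimes y$. Let $\Irr\cC\ni\one$
represent the simple objects, and put $d_x=\tr\id_x$ and
$\cD^2=\sum_{a\in\Irr\cC}d_a^2$. As is implicit in \cite{BK2}, we exclude the
case $\Irr\cC=\{\one\}$, in which the observable algebra is $\mathbb C$.

An object $X$ of $\ZC$ comes with a unitary half-braiding
$\sigma^X_x:Xx\to xX$, and the braiding of $\ZC$ is $\beta_{X,Y}=\sigma^X_Y$.
The center is again a unitary fusion category, with the dagger and trace of
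$\cC$ \cite{Mueger}. We disregard its zero object, since sectors will be unital
endomorphisms.

Orient the edges of $\mathbb Z^2$ upwards and to the right. Each vertex carries
the Hilbert space
\begin{equation}\label{eq:site}
 \cH_v=\bigoplus_{a,b,c,d\in\Irr\cC}\cC(ab\to cd),\qquad
 \langle\phi,\psi\rangle=\frac{\tr(\phi^\dagger\psi)}{\sqrt{d_ad_bd_cd_d}},
\end{equation}
where $a,b,c,d$ label its western, southern, northern and eastern half-edges.
For $U\subset\mathbb R^2$ let $\cA_U$ be the quasi-local algebra of the vertices
in $U$, and let $\cA=\cA_{\mathbb R^2}$. For bounded $U$ put
$\cH_U=\bigotimes_{v\in U}\cH_v$.

An edge $e$ is \emph{matched} if its two halves have the same label, and $A_e$
is the projection onto this condition. Vectors matched on all edges of a finite
graph are the same thing as linear combinations of string diagrams on the
thickened graph, up to isotopy and local relations \cite[Section~5]{Kirillov}.
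Each face $f$ is a hole of the thickened graph. The operator $B_f$ imposes
matching on the edges of $f$ and then encircles this hole by the loop
$\cD^{-2}\sum_ad_a\,a$.

The $A_e$ and $B_f$ are commuting projections \cite{LW,Green}. We write $P_U$
for the product of those whose vertices all lie in $U$. For unbounded $U$, this
product is understood as a strong limit in a given representation. There is
exactly one state with $\omega(B_f)=1$ for all $f$, and it is pure \cite{JNPW}.
Let $\cH$ and $\Omega$ be its GNS space and vector. We regard $\cA$ as a
subalgebra of $B(\cH)$ and call this the vacuum representation.

\subsection{The category of superselection sectors}

A \emph{cone} is an open or closed sector of the plane, with any apex and with
opening angle in $(0,2\pi)$. Moving the sides of $\Lambda$ outwards by a
distance $s$ gives the cone $\Lambda^{+s}$. The algebras
$\cR_\Lambda=\cA_\Lambda''\subset B(\cH)$ are infinite factors
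\cite[Lemma~5.3]{Ogata}. An \emph{anyon representation} is a representation of
$\cA$ that is unitarily equivalent to the vacuum on $\cA_{\Lambda^c}$ for every
cone $\Lambda$.

\begin{assumption}[Bounded spread Haag duality]\label{ass:haag}
For some $s\ge0$, every cone $\Lambda$ satisfies
$\cR_{\Lambda^c}'\subset\cR_{\Lambda^{+s}}$.
\end{assumption}

For proofs of Haag duality in string-net models, see \cite{OPR,NPW}.

Fix a forbidden direction $\hat f$. A cone is \emph{allowed} if $\hat f$ is not
in the closure of its arc of directions. For disjoint allowed cones we write
$\Delta\prec\Lambda$ if, turning counterclockwise from $\hat f$, one meets the
directions of $\Delta$ first. In other words, $\Delta$ lies clockwise from
$\Lambda$. Every cone contains an allowed cone, any two allowed cones lie in a
third, and every allowed cone has allowed cones on both sides of it.

Let $\cB$ be the norm closure of the union of the $\cR_\Lambda$ over allowed
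cones. An endomorphism of $\cB$ is \emph{localized} in $\Lambda$ if it fixes
$\cA_{\Lambda^c}$ pointwise. It is \emph{transportable} if for every cone it is
unitarily equivalent to an endomorphism localized there. The objects of $\SSS$
are the transportable endomorphisms localized in an allowed cone, and the
morphisms are intertwiners. The objects are normal on each allowed
$\cR_\Lambda$, as is any representation of such a factor on a separable Hilbert
space \cite[Theorem~V.5.1]{Takesaki}. Thus they restrict to anyon
representations of $\cA$ with the same intertwiners.

The tensor product is $\rho\times\tau=\rho\circ\tau$ on objects. On morphisms it
is $T\times T'=T\rho(T')$, where $\rho$ is the source of $T$. If $\rho$ and
$\tau$ are localized in $\Lambda$, their braiding is
\begin{equation}\label{eq:braiding}
 b_{\rho,\tau}=V^*\rho(V),
\end{equation}
where $V$ is any unitary from $\tau$ to an object localized in a cone $\Delta$
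with $\Delta^{+s}\prec\Lambda^{+s}$.

\section{Skein theory on annuli}\label{sec:skein}

\subsection{Graphical calculus}\label{sec:rules}

We use the following standard facts.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} A strand labelled by $X\in\ZC$ may be drawn above any diagram,
the crossings being read as $\sigma^X$. Deforming it across other strands and
vertices does not change the value. This expresses the axioms of a
half-braiding.
\item\label{D2} Any strand can be pulled across a hole that is encircled by the
loop $\cD^{-2}\sum_ad_a\,a$ \cite[Corollary~3.5]{Kirillov}.
\item\label{D3} For $X,X'\in\ZC$ and $h\in\cC(X\to X')$, the average
\[
 E(h)=\cD^{-2}\sum_{a\in\Irr\cC}d_a\,
 \tr_a\bigl(\sigma^{X'}_a(h\otimes\id_a)(\sigma^X_a)^\dagger\bigr)
\]
is a morphism of $\ZC$ \cite[Lemma~2.2]{KB}. Here $\tr_a$ closes the strand $a$.
For simple representatives $X,X'$, Schur's lemma and a trace therefore give
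$E(h)=0$ if $X\ne X'$, and $E(h)=d_X^{-1}\tr(h)\,\id_X$ if $X=X'$.
\item\label{D4} The adjoint of the forgetful functor $\ZC\to\cC$ sends $y$ to an
object with underlying object $\bigoplus_aa^*ya$ \cite[Theorem~2.3]{KB}. Hence,
for $x,y\in\cC$,
\[
 \sum_{a\in\Irr\cC}\dim\cC(ax\to ya)
 =\sum_{X\in\Irr\ZC}\dim\cC(X\to x)\,\dim\cC(X\to y).
\]
\end{enumerate}

\subsection{Coupons}

A \emph{coupon} is a disk $D$ in the oriented sphere
$\mathbb R^2\cup\{\infty\}$ with finitely many oriented \emph{legs} on its
boundary. It may also have a \emph{tail}, an outgoing strand with a fixed label
$X\in\ZC$. Label the legs by $\Irr\cC$ and read them clockwise around $D$,
starting after the tail and dualizing incoming legs. We use the same letter $x$
for a labelling and for the resulting tensor product. The state space of the
coupon is
\begin{equation}\label{eq:coupon}
 H(D;X)=\bigoplus_x\cC(\one\to Xx),\qquad
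 \langle\phi,\psi\rangle=d_x^{-1/2}\,\phi^\dagger\psi .
\end{equation}
Without a tail we take $X=\one$. Bending and rotating legs preserves trace inner
products, so \eqref{eq:site} is the state space of a small coupon around $v$.

\begin{lemma}[Contraction]\label{lem:contraction}
Let an edge join two different coupons, at most one of which has a tail.
Composition along this edge is a unitary from the matched subspace of the tensor
product of their state spaces onto the state space of the merged coupon.
\end{lemma}

\begin{proof}
After bending legs, the map is the composition
$\bigoplus_a\cC(a\to y)\otimes\cC(x\to a)\to\cC(x\to y)$. It is bijective by
semisimplicity, and different $a$ have orthogonal images. Since $a$ is simple,
\[
 \tr\bigl((\psi\phi)^\dagger\psi'\phi'\bigr)
 =d_a^{-1}\tr(\psi^\dagger\psi')\,\tr(\phi^\dagger\phi').
\]
The two contracted legs supply exactly this factor $d_a^{-1}$ in
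\eqref{eq:coupon}.
\end{proof}

\subsection{The Annulus Lemma}

For $0\le n<m$ put $R_n=[-n,n]^2\cap\mathbb Z^2$, $R_{n,m}=R_m\setminus R_n$ and
$P_{n,m}=P_{R_{n,m}}$. The \emph{exterior coupon} $D_n$ is the complement of
$(-n-\frac12,n+\frac12)^2$ in the sphere. It has a leg on each of the
$l_n=4(2n+1)$ edges leaving $R_n$. Fix a \emph{base ray} in the direction
$\hat f$, starting at a generic point near the origin, and place the tail of
$D_n$ where this ray meets $\partial D_n$. Reading clockwise around $D_n$ means
reading \emph{counterclockwise in the plane}, starting from $\hat f$. We set
\[ N^X_n=H(D_n;X). \]

The disk $D_n$ contains $D_m$ and the vertices of $R_{n,m}$. Define
\[ g^X_{n,m}:\cH_{R_{n,m}}\otimes N^X_m\to N^X_n \]
as follows. Prolong the tail of $D_m$ along the base ray, above the lattice,
until it reaches $\partial D_n$. Evaluate the resulting diagram in $D_n$, with
value zero if one of its internal edges is unmatched. Finally, multiply by
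$\prod_{k=n+1}^m\cD^{-l_k}$. A diagram can be evaluated in stages, so
\begin{equation}\label{eq:compose}
 g^X_{n,m}=g^X_{n,k}\,(1\otimes g^X_{k,m})\qquad(n<k<m).
\end{equation}

\begin{lemma}[Annulus]\label{lem:annulus}
For each $X\in\Irr\ZC$, let $(e^X_j)_j$ be an orthonormal basis of $N^X_m$ in
which $e^X_j$ has a definite labelling $x_j$. Put
$p^X_j=\cD^{2-2l_m}d_{x_j}/d_X$, and define $V^X_j:N^X_n\to\cH_{R_{n,m}}$ by
\begin{equation}\label{eq:V}
 (g^X_{n,m})^*\mu=\sum_j(p^X_j)^{1/2}\,V^X_j\mu\otimes e^X_j .
\end{equation}
Then $(g^X_{n,m})^*$ and all the $V^X_j$ are isometries. The ranges of the
$V^X_j$ are mutually orthogonal as $X$ and $j$ vary, and together they span the
range of $P_{n,m}$.
\end{lemma}

\begin{proof}
The element $r=\sum_ad_a\,a$ of the fusion algebra is self-dual and satisfies
$r^2=\cD^2r$. Summing over the labellings of $D_m$ gives
$\sum_xd_x\,x=r^{l_m}=\cD^{2l_m-2}r$. Hence
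$\sum_xd_x\dim\cC(X^*\to x)=\cD^{2l_m-2}d_X$, which says that $\sum_jp^X_j=1$.
So $(g^X_{n,m})^*$ is an isometry as soon as the $V^X_j$ are.

\emph{Orthogonality.} First let $n=m-1$, so that $R_{n,m}$ is a single ring. For
$\nu\in N^X_m$ with labelling $x$, put
$G_\nu=\cD^{l_m}g^X_{n,m}(\,\cdot\otimes\nu)$. We must show that
\begin{equation}\label{eq:schur}
 \langle G_{\nu'}^*\mu',G_\nu^*\mu\rangle
 =\delta_{XX'}\,\frac{\cD^2d_x}{d_X}\,
 \langle\nu,\nu'\rangle\,\langle\mu',\mu\rangle
\end{equation}
for $\mu\in N^X_n$, $\mu'\in N^{X'}_n$ and $\nu'\in N^{X'}_m$. Different
labellings are orthogonal on both sides. So suppose that $\nu,\nu'$ have
labelling $x$ and that $\mu,\mu'$ have labelling $y$. By \ref{D1} we may also
suppose that the prolonged tail crosses one edge $e$ of the ring and nothing
else. Indeed, moving the tails along $\partial D_m$ and $\partial D_n$ acts by
unitaries that preserve the labels, and this does not affect \eqref{eq:schur}.

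Contract all edges of the ring except $e$. By Lemma~\ref{lem:contraction}, the
matched vectors with boundary labels $x,y$ form the space
$\bigoplus_a\cC(ax\to ya)$, with the trace inner product divided by
$d_a\sqrt{d_xd_y}$. Bend the tails, so that $\nu:X^*\to x$ and $\mu:X^*\to y$.
For $\eta:ax\to ya$ we then have
$G_\nu\eta=\tr_a\bigl(\eta\,(\id_a\otimes\nu)\,\sigma^{X^*}_a\bigr)$. Taking the
weights of the inner products into account, the adjoint is
\[
 G_\nu^*\mu=\sqrt{d_x}\,\bigoplus_ad_aK_a,\qquad
 K_a=(\mu\otimes\id_a)(\sigma^{X^*}_a)^\dagger(\id_a\otimes\nu^\dagger).
\]
Define $K_a'$ in the same way from $\mu',\nu'$. The left side of
\eqref{eq:schur} equals
\[
 \frac{d_x}{\sqrt{d_xd_y}}\sum_ad_a\tr(K_a'^{\,\dagger}K_a)
 =\frac{\cD^2d_x}{\sqrt{d_xd_y}}\,
 \tr\bigl(\nu^\dagger\nu'\,E(\mu'^{\,\dagger}\mu)\bigr),
\]
and \ref{D3} turns this into the right side.

For $n<m-1$, Eq.~\eqref{eq:compose} shows that $V^X_j$ is the composite of
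$(g^X_{n,m-1})^*$ with the map $1\otimes V^X_j$ of the outermost ring. The first
factor is an isometry by induction. So the $V^X_j$ are again isometries with
orthogonal ranges.

\emph{Spanning.} When the diagram is evaluated in $D_n$, the loop inserted by
$B_f$ is contractible and has value $1$. Thus
$g^X_{n,m}(P_{n,m}\otimes1)=g^X_{n,m}$, and each $V^X_j$ maps into the range of
$P_{n,m}$. It remains to bound the rank of $P_{n,m}$.

The thickened graph of $R_{n,m}$ is an annulus with one further hole for each
face. Take a diagram on it with boundary labels $x,y$. Fuse the strands crossing
a fixed radial cut into one simple strand $a$. Then pull the rest of the diagram
across the holes into a fixed disk, and evaluate it there. By \ref{D2} these
moves do not change the image of the diagram under $P_{n,m}$. The range of
$P_{n,m}$ is therefore a linear image of $\bigoplus_{a,x,y}\cC(ax\to ya)$. By
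\ref{D4} this space has dimension $\sum_X\dim N^X_m\dim N^X_n$, which is the
total dimension of the ranges of the $V^X_j$.
\end{proof}

\section{Anyon representations from exterior coupons}\label{sec:sectors}

\subsection{The functor}

A morphism $\alpha:X\to X'$ of $\ZC$ acts on tails, giving maps
$N^X_n\to N^{X'}_n$ whose adjoints are given by $\alpha^\dagger$. Both $\alpha$
and $\alpha^\dagger$ intertwine half-braidings, so these maps commute with
$g_{n,m}$ and $g_{n,m}^*$. Decomposing $X$ into simple objects shows that
$(g^X_{n,m})^*$ is an isometry for every $X\in\ZC$. Put
\[ \cK^X_n=\cH_{R_n}\otimes N^X_n, \]
and regard $\cK^X_n$ as a subspace of $\cK^X_m$ through $1\otimes(g^X_{n,m})^*$.
This is consistent by \eqref{eq:compose}. Let $\cH^X$ be the completion of
$\bigcup_n\cK^X_n$; it is non-zero.

The algebra $\cA_{R_n}$ acts on the first factor of $\cK^X_n$, compatibly with
the inclusions. This defines a representation $\pi^X$ of $\cA$ on $\cH^X$. The
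action of $\alpha$ on the second factor defines an intertwiner
$[\alpha]:\cH^X\to\cH^{X'}$. We have obtained a linear dagger functor
$X\mapsto\pi^X$.

From now on we also write $V^X_j$ for the isometry
$1\otimes V^X_j:\cK^X_n\to\cH_{R_m}$.

\begin{proposition}\label{prop:faithful}
The functor $X\mapsto\pi^X$ is fully faithful, and $\pi^\one$ is unitarily
equivalent to the vacuum representation.
\end{proposition}

\begin{proof}
For each $X\in\Irr\ZC$ take any operator $t_X$ on $\cK^X_n$, and put
$O=\sum_{X,j}V^X_jt_X(V^X_j)^*\in\cA_{R_{n+1}}$. By Lemma~\ref{lem:annulus},
$\pi^X(O)$ and $\pi^X(O^*)$ act on $\cK^X_n$ as $t_X$ and $t_X^*$. Let $T$
intertwine $\pi^X$ and $\pi^Y$, where $X,Y\in\Irr\ZC$. Its compression
$T_n:\cK^X_n\to\cK^Y_n$ then satisfies $T_nt_X=t_YT_n$ for every choice of the
$t$'s. So $T_n$ is zero if $X\ne Y$ and a scalar if $X=Y$. Since $n$ is
arbitrary, the same holds for $T$. As $\ZC$ is semisimple, the functor is fully
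faithful.

Evaluation of closed diagrams on the sphere is a non-zero functional on
$\cK^\one_0$. Let $\Omega'$ be the vector representing it. On $\cK^\one_m$, the
functional $\langle\Omega',\cdot\,\rangle$ is again a multiple of evaluation on
the sphere, by the definition of $g_{0,m}$. It is therefore unchanged by $B_f$
for $f\subset R_m$. Hence $\pi^\one(B_f)\Omega'=\Omega'$ for all $f$, and
$\Omega'/\|\Omega'\|$ induces the state $\omega$. Being irreducible, $\pi^\one$
is the GNS representation of $\omega$.
\end{proof}

We identify $\cH^\one$ with $\cH$.

\subsection{Completeness}

\begin{proposition}\label{prop:complete}
Every anyon representation $\pi$ is a direct sum of representations $\pi^X$ with
$X\in\Irr\ZC$.
\end{proposition}

\begin{proof}
For a cone $\Lambda$, the vacuum projection $P_{\Lambda\setminus R_n}$ fixes
$\cA_{R_n}\Omega$, so it increases to $1$ as $n\to\infty$. The same holds in
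$\pi$, which is equivalent to the vacuum on $\cA_\Lambda$. Choose two
overlapping half-planes such that every face lies in one of them, and multiply
their projections. This gives $\pi(P_{\mathbb R^2\setminus R_n})\uparrow1$. So
the vectors $\xi$ that satisfy, for some $n$,
\[ \pi(P_{n,m})\xi=\xi\quad\text{for all }m>n \]
are dense. Fix such a unit vector and its $n$.

Let $O$ be a local observable, and take $m>n$ with $O\in\cA_{R_{m-1}}$. The
isometries $V^X_j:\cK^X_{m-1}\to\cH_{R_m}$ have orthogonal ranges and satisfy
$OV^X_j=V^X_j\pi^X(O)$. By \eqref{eq:compose} and Lemma~\ref{lem:annulus}, the
range of $P_{n,m}$ in $\cH_{R_m}$ is $\bigoplus_{X,j}V^X_j\cK^X_n$. Therefore
\[
 \|\pi(O)\xi\|\le\|OP_{n,m}\|
 =\max_{X\in\Irr\ZC}\bigl\|\pi^X(O)|_{\cK^X_n}\bigr\|
 \le\|\Pi(O)\Psi\| .
\]
Here $\Psi$ is the direct sum of all vectors in orthonormal bases of the spaces
$\cK^X_n$, and $\Pi$ is the corresponding finite direct sum of the $\pi^X$.
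Thus $\Pi(O)\Psi\mapsto\pi(O)\xi$, extended by zero on the orthogonal
complement, is a bounded intertwiner from $\Pi$ to $\pi$ with $\xi$ in its
range. The subrepresentations of $\pi$ equivalent to some $\pi^X$ with $X$
simple therefore span a dense subspace. They are irreducible, so the claim
follows.
\end{proof}

\section{String operators}\label{sec:strings}

For each allowed cone $\Lambda$ and each $X\in\ZC$ we now construct operators
$\cH^Y\to\cH^{YX}$, one for every $Y\in\ZC$. We use one symbol for the whole
family, since $Y$ can be read off from the space on which the operator acts.

\subsection{Strings along a path}

Choose a direction interior to $\Lambda$ and not parallel to a coordinate axis.
Choose a half-infinite lattice path $\ell\subset\Lambda$ that is monotone in
both coordinates and stays within bounded distance of a ray in this direction.
We only consider $n$ so large that $\ell$ starts in $R_n$, leaves it exactly
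once, and does not meet the base ray inside $D_n$. Pick an outgoing leg of the
first vertex of $\ell$ that does not lie on $\ell$, and call it the \emph{tip}.

For $b\in\Irr\cC$, let $Q^Y_b$ project onto the vectors of $\cH^Y$ in which the
tip has label $b$ and every edge of $\ell$ is matched. Vectors of $\cK^Y_n$ are
matched outside $R_n$, and the inclusions pass the labels of $D_n$ on to the
corresponding half-edges of the lattice. Hence $Q^Y_b$ preserves $\cK^Y_n$.
There it tests only the tip and the edges of $\ell$ up to and including the one
that ends on $D_n$.

Contracting these edges attaches a thin finger to $D_n$ and produces a coupon
$D^\ell_n$; see Figure~\ref{fig:string}. All other legs stay free, even when two
of them face each other. Lemma~\ref{lem:contraction} gives a unitary
identification
\begin{equation}\label{eq:finger}
 Q^Y_b\cK^Y_n\;\cong\;
 \cH_{R_n\setminus\ell}\otimes\bigoplus_{x,z}\cC(\one\to Y\,x\,b\,z),
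\end{equation}
where $x$ and $z$ label the legs of $D^\ell_n$ before and after the tip. In
particular $Q^Y_b\ne0$.

Decompose $X$ as an object of $\cC$, using isometries $t_i:b_i\to X$ with
$b_i\in\Irr\cC$ and $\sum_it_it_i^\dagger=\id_X$. Define
$u^{(n)}_i:\cK^Y_n\to\cK^{YX}_n$ to vanish on the kernel of $Q^Y_{b_i}$, and to
act on the last factor of \eqref{eq:finger} by composition with
\begin{equation}\label{eq:u}
 d_{b_i}^{-1/4}\;\id_Y\otimes
 \bigl((\sigma^X_x)^\dagger(\id_x\otimes t_i)\bigr)\otimes\id_z\;:\;
 Y\,x\,b_i\,z\longrightarrow YX\,x\,\one\,z .
\end{equation}
Thus the label of the tip is turned into $X$ and carried over the legs $x$ to
the tail, and the tip is left with label $\one$. The scalar compensates for the
weight of the tip in \eqref{eq:coupon}. Since $\sigma^X$ is unitary,
\begin{equation}\label{eq:row}
 (u^{(n)}_i)_i:\bigoplus_iQ^Y_{b_i}\cK^Y_n\longrightarrow Q^{YX}_\one\cK^{YX}_n
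 \quad\text{is unitary.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[gray!25,even odd rule] (-3.8,-3.8) rectangle (3.8,3.8)
  (-3,-3) rectangle (3,3);
\fill[gray!25] (0.2,0.6) rectangle (3.05,1.0);
\draw (3,0.6)--(3,-3)--(-3,-3)--(-3,3)--(3,3)--(3,1)--(0.2,1)--(0.2,0.6)--cycle;
\draw[dotted,thick] (-2,-2) rectangle (2,2);
\draw[very thick,blue] (0,-3)--(0,-1.3);
\draw[very thick,red,rounded corners=3pt]
  (0.2,0.8)--(-0.15,0.8)--(-0.15,0.35)--(1.75,0.35)--(1.75,-1.75)
  --(0.3,-1.75)--(0.3,-1.3);
\draw[very thick,red,dashed,rounded corners=3pt]
  (1.6,0.35)--(2.75,0.35)--(2.75,-2.75)--(0.3,-2.75)--(0.3,-1.6);
\node[blue] at (-0.2,-0.95) {$Y$};
\node[red] at (0.5,-0.95) {$X$};
\node at (-0.65,0.85) {\small tip};
\node at (-1.2,2.35) {\small $\partial D_n$};
\node at (0,3.4) {\small $D^\ell_{n+1}$};
\draw[->] (-0.6,-3.1)--(-0.6,-3.7);
\node at (-1,-3.4) {\small $\hat f$};
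\end{tikzpicture}
\caption{The coupon $D^\ell_{n+1}$ (grey), drawn schematically and without the
lattice. The strand $X$ takes the solid route in $u^{(n)}_ig$ and the dashed
route in $g\,u^{(n+1)}_i$.}
\label{fig:string}
\end{figure}

\begin{lemma}[Exchange]\label{lem:exchange}
The maps $u^{(n)}_i$ are restrictions of operators $u_i:\cH^Y\to\cH^{YX}$ with
\begin{equation}\label{eq:partial}
 u_i^*u_j=\delta_{ij}\,Q^Y_{b_i},\qquad\sum_iu_iu_i^*=Q^{YX}_\one .
\end{equation}
Each family $S=u_i$ has the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $S\,\pi^Y(O)=\pi^{YX}(O)\,S$ for all $O\in\cA_{\Lambda^c}$.
\item\label{S2} $S\,[\alpha]=[\alpha\otimes\id_X]\,S$ for all morphisms
$\alpha:Y\to Y'$ of $\ZC$.
\item\label{S3} If $S'$ is such a family for an object $X'$ and a cone
$\Lambda'$ with $\Lambda\prec\Lambda'$, then
\[ S'S=[\id_Y\otimes\beta_{X',X}]\,SS'\quad\text{on }\cH^Y. \]
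\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=1\otimes g_{n,n+1}$, the orthogonal projection of $\cK_{n+1}$ onto
$\cK_n$. We claim that $g\,u^{(n+1)}_i=u^{(n)}_ig$. Both sides vanish unless the
tip has label $b_i$ and the internal edges of the diagram in $D^\ell_n$ are
matched. Otherwise both evaluate this diagram, with the same scalar factor,
after adding $t_i$ and an overcrossing strand $X$ from the tip to the tail. On
the right this strand follows $\partial D^\ell_n$. On the left it follows
$\partial D^\ell_{n+1}$ and then runs next to $Y$ along the base ray. The two
routes bound the piece of the ring between $\ell$ and the base ray
(Figure~\ref{fig:string}), so \ref{D1} proves the claim.

For $\xi\in\cK^Y_n$, the vector $u^{(n)}_i\xi$ is therefore an orthogonal
projection of $u^{(n+1)}_i\xi$. Both vectors have norm $\|Q^Y_{b_i}\xi\|$, so
they are equal. This defines $u_i$, and \eqref{eq:partial} follows from
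\eqref{eq:row}. Properties \ref{S1} and \ref{S2} hold because \eqref{eq:u}
touches neither $\cH_{R_n\setminus\ell}$ nor the strand $Y$.

For \ref{S3}, take $n$ large and contract both paths into $D_n$. Both products
vanish unless both paths are matched and their tips have the required labels
$b$ and $b'$. Since $\Lambda\prec\Lambda'$, the boundary of the resulting coupon
reads $Y\,x\,b\,y\,b'\,z$. Half-braidings are natural, so each string is still
given by \eqref{eq:u} after the other path has been contracted. In $S'S$, the
strand $X$ passes over $x$, and then $X'$ passes over $xy$. The new tail is
$YXX'$. In $SS'$, the strand $X'$ passes over $xby$, and then $X$ passes over
$x$. The new tail is $YX'X$. The second diagram has one additional crossing, of
$X'$ over the other string. By \ref{D1} we can move this crossing to the tail,
where it is $\beta_{X',X}^\dagger$.
\end{proof}

\subsection{Unitary strings}

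We remove the projections in \eqref{eq:partial} by comparing projections in the
cone algebra.

\begin{lemma}\label{lem:normal}
For every $Y\in\ZC$ and every cone $\Gamma$, the restriction of $\pi^Y$ to
$\cA_\Gamma$ extends to a normal representation of $\cR_\Gamma$.
\end{lemma}

\begin{proof}
We may take $Y$ simple. Then $\pi^\one$ and $\pi^Y$ are irreducible
representations of $\cA_\Gamma\otimes\cA_{\Gamma^c}$, so they restrict to factor
representations of $\cA_\Gamma$. Lemma~\ref{lem:exchange}, applied in an allowed
cone inside $\Gamma^c$, gives a non-zero intertwiner $\cH\to\cH^Y$ of these
restrictions. Factor representations that are not disjoint are
quasi-equivalent.
\end{proof}

These extensions are unique, so they combine to a representation of $\cB$. We
keep the notation $\pi^Y$. Intertwining relations for $\cA_\Gamma$ extend to
$\cR_\Gamma$ by normality.

\begin{proposition}\label{prop:strings}
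For all allowed cones $\Lambda$ and all $X\in\ZC$ there are families of
unitaries $S^\Lambda_X:\cH^Y\to\cH^{YX}$ that satisfy \ref{S1}--\ref{S3}, with
$S^\Lambda_\one=1$.
\end{proposition}

\begin{proof}
The identity family satisfies \ref{S1}--\ref{S3}, so let $X\ne\one$. The
projections $Q_b=Q^\one_b$ lie in $\cR_\Lambda$, and $\pi^Y(Q_b)=Q^Y_b$ by
normality. Each $Q_b$ is non-zero and commutes with the infinite factor
$\cR_{\Lambda_0}$ of a cone $\Lambda_0\subset\Lambda$ that misses $\ell$. So
$Q_b$ is infinite. In a factor on a separable Hilbert space all infinite
projections are equivalent. Splitting $1$ into finitely many orthogonal infinite
projections, we find $w,w_i\in\cR_\Lambda$ with
\[
 w^*w=1,\qquad ww^*=Q_\one,\qquad
 \sum_iw_i^*w_i=1,\qquad w_iw_j^*=\delta_{ij}Q_{b_i}.
\]
By \eqref{eq:partial}, the operator
\[ S^\Lambda_X=\sum_i\pi^{YX}(w^*)\,u_i\,\pi^Y(w_i) \]
is unitary. It inherits \ref{S1} and \ref{S2} from the $u_i$. For a second cone
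$\Lambda'$ with $\Lambda\prec\Lambda'$, the $w$'s of either cone commute with
the $w$'s and the strings of the other. Hence
\[
 S^{\Lambda'}_{X'}S^\Lambda_X
 =\sum_{i,j}\pi^{YXX'}(w'^*w^*)\,u'_ju_i\,\pi^Y(w_iw'_j).
\]
The opposite product is the same sum with $u_iu'_j$ and $\pi^{YX'X}$. So
\ref{S3} is inherited too.
\end{proof}

\section{Fusion}\label{sec:fusion}

From here on Assumption~\ref{ass:haag} is in force. All that we use about the
strings is Proposition~\ref{prop:strings}.

\subsection{The Shift Lemma}

A \emph{word} is a composite $M:\cH\to\cH^{Y_1}\to\dots\to\cH^{Y_k}\to\cH$ whose
letters are operators $S^\Lambda_X$, their adjoints, operators $[\alpha]$, and
operators $\pi^Y(O)$ with $O$ in an allowed cone algebra. For $W\in\ZC$, its
\emph{shift} is the composite
\[ M^W:\cH^W\to\cH^{WY_1}\to\dots\to\cH^{WY_k}\to\cH^W \]
with the same strings, with $[\id_W\otimes\alpha]$ in place of $[\alpha]$, and
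with $\pi^{WY}(O)$ in place of $\pi^Y(O)$.

\begin{lemma}[Shift]\label{lem:shift}
Every word $M$ lies in $\cB$, and $\pi^W(M)=M^W$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be an allowed cone containing all cones that occur in $M$. Every
letter intertwines $\cA_{\Gamma^c}$, so
$M\in\cR_{\Gamma^c}'\subset\cR_{\Gamma^{+s}}\subset\cB$. Choose an allowed cone
$\Delta$ with $\Gamma^{+s}\prec\Delta$, and consider the unitaries
\[ T_Y=[\beta_{W,Y}^\dagger]\,S^\Delta_W:\cH^Y\to\cH^{WY}. \]
By \ref{S1} they intertwine $\pi^Y$ and $\pi^{WY}$ on $\cR_{\Gamma^{+s}}$. By
\ref{S2} and naturality of $\beta$ they intertwine $[\alpha]$ and
$[\id_W\otimes\alpha]$. For $\Lambda\subset\Gamma$, property \ref{S3}, the
hexagon identity and \ref{S2} give
\[
 T_{YX}S^\Lambda_X
 =[\beta_{W,YX}^\dagger(\id_Y\otimes\beta_{W,X})]\,S^\Lambda_XS^\Delta_W
 =[\beta_{W,Y}^\dagger\otimes\id_X]\,S^\Lambda_XS^\Delta_W
 =S^\Lambda_XT_Y .
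\]
So the $T_Y$ carry every letter to its shift, and
$M^W=T_\one MT_\one^*=\pi^W(M)$.
\end{proof}

\subsection{The tensorator}

Fix an allowed cone $\Lambda$ and write $S_X=S^\Lambda_X$. For $X\in\ZC$ and
$\alpha:X\to X'$, put
\begin{equation}\label{eq:F}
 F(X)=\rho^X=S_X^*\,\pi^X(\,\cdot\,)\,S_X,\qquad
 F(\alpha)=S_{X'}^*[\alpha]S_X,
\end{equation}
where $S_X:\cH\to\cH^X$. By Lemma~\ref{lem:shift} and norm continuity, $\rho^X$
is an endomorphism of $\cB$. It is localized in $\Lambda$ by \ref{S1}. It is
transportable, because any other allowed cone gives a unitarily equivalent
endomorphism. By Proposition~\ref{prop:faithful}, $F$ is a fully faithful dagger
functor from $\ZC$ to $\SSS_f$.

\begin{proposition}\label{prop:fusion}
The unitaries $J_{X,Y}=S_{XY}^*S_YS_X$ on $\cH$ are intertwiners
$\rho^X\times\rho^Y\to\rho^{XY}$, and they make $F$ a unitary monoidal functor.
\end{proposition}

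\begin{proof}
Lemma~\ref{lem:shift} says that $\rho^X(M)=S_X^*M^XS_X$ for every word $M$.
Applying this to $\rho^Y(O)$ with $O$ local gives
\[ \rho^X(\rho^Y(O))=S_X^*S_Y^*\,\pi^{XY}(O)\,S_YS_X, \]
so $J_{X,Y}$ is an intertwiner. Applying it to $F(\gamma)$ with
$\gamma:Y\to Y'$, and using \ref{S2}, gives
\[
 F(\alpha)\times F(\gamma)
 =S_{X'}^*[\alpha]\,S_{Y'}^*[\id_X\otimes\gamma]S_YS_X
 =J_{X',Y'}^*\,F(\alpha\otimes\gamma)\,J_{X,Y},
\]
so $J$ is natural. Applying it to $J_{Y,Z}$ gives
$\rho^X(J_{Y,Z})=S_X^*S_{YZ}^*S_ZS_YS_X$, and hence
\[ J_{X,YZ}\,\rho^X(J_{Y,Z})=S_{XYZ}^*S_ZS_YS_X=J_{XY,Z}\,J_{X,Y}. \]
This is the associativity condition. Finally, $S_\one=1$ gives $\rho^\one=\id$
and $J_{\one,X}=J_{X,\one}=1$.
\end{proof}

\section{Braiding}\label{sec:braiding}

\begin{proposition}\label{prop:braiding}
For all $X,Y\in\ZC$ we have
$J_{Y,X}\,b_{\rho^X,\rho^Y}=F(\beta_{X,Y})\,J_{X,Y}$.
\end{proposition}

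\begin{proof}
Choose an allowed cone $\Delta$ with $\Delta^{+s}\prec\Lambda^{+s}$, and write
$\tilde S_Y=S^\Delta_Y$. The unitary $V=\tilde S_Y^*S_Y$ transports $\rho^Y$ to
$\Delta$, so it may be used in \eqref{eq:braiding}. By \ref{S3} we have
$S_X\tilde S_Y=[\beta_{X,Y}]\tilde S_YS_X$ on $\cH$. Together with
Lemma~\ref{lem:shift}, this gives
\[
 \rho^X(V)=(\tilde S_YS_X)^*S_YS_X=\tilde S_Y^*S_X^*[\beta_{X,Y}]S_YS_X .
\]
Therefore
\[
 b_{\rho^X,\rho^Y}=V^*\rho^X(V)=S_Y^*S_X^*[\beta_{X,Y}]S_YS_X
 =J_{Y,X}^*\,F(\beta_{X,Y})\,J_{X,Y}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
The dagger functor $F:\ZC\to\SSS_f$ of \eqref{eq:F} is fully faithful. By
Propositions~\ref{prop:fusion} and~\ref{prop:braiding} it is braided monoidal,
with unitary tensorator $J$. Let $\rho$ be an object of $\SSS_f$. By
Proposition~\ref{prop:complete}, its restriction to $\cA$ is a direct sum of
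representations $\pi^{X_k}$ with $X_k$ simple. The sum is finite, because its
commutant is finite dimensional. So $\rho$ is unitarily equivalent to
$F(\bigoplus_kX_k)$ on $\cA$, and hence on $\cB$ by normality. Thus $F$ is
essentially surjective, and it is a unitary braided monoidal equivalence.
\end{proof}

\end{document}
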